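\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Cyl}{Cyl}
\def\kk{\Bbbk}
\def\Z{\mathbb Z}
\def\FF{\mathbb F}
\def\pp{\mathfrak p}
\def\EE{\mathcal E}
\def\XX{\mathcal X}
\def\HG{H_G}

\begin{document}

\title[Syzygies for compact Lie groups]{Syzygies in mod $p$ equivariant cohomology\\ for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N91; secondary 13D02, 20J06, 55R40}

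\begin{abstract}
We extend the theory of syzygies in equivariant cohomology with coefficients in a field of characteristic~$p$ from tori and $p$-tori to all compact Lie groups, finite groups included. The place of the Atiyah--Bredon sequence is taken by a complex built from centralizers of $p$-tori. We also determine exactly for which groups the orbit filtration itself can be used.
\end{abstract}

\maketitle

\section{Introduction}

Allday, Franz and Puppe \cite{AFP1}, \cite{AFP2} showed for torus actions and coefficients in a field of characteristic~$0$ that the partial exactness of the Atiyah--Bredon sequence measures the syzygy order of equivariant cohomology. Franz~\cite{Franz} extended this to compact connected Lie groups. Over a field~$\kk$ of characteristic~$p>0$, the corresponding theorem was proved in \cite[Thms.~8.3~\&~8.5]{AFP3} for tori and for $p$-tori~$(\Z_p)^r$. Bourguiba--Lannes--Schwartz--Zarati~\cite{BLSZ} gave another proof for $2$-tori. Chaves~\cite{Chaves} reduced the mod~$2$ syzygy order for some further groups, $O(n)$ among them, to the one for a maximal $2$-torus.

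In this paper $G$ is an arbitrary compact Lie group, and coefficients are in~$\kk$. Let $r$ be the $p$-rank of~$G$, that is, the largest rank of a $p$-torus in~$G$. Let $R\subset H^*(BG)$ be any graded polynomial subalgebra, evenly graded if $p$ is odd, over which $H^*(BG)$ is a finitely generated module. For a $G$-space~$X$ consider the map
\[
 Y_sX=\coprod_{E}G\times_{C_G(E)}X^E\longrightarrow X,
\]
where $E$ runs through representatives of the conjugacy classes of $p$-tori of rank~$s$ in~$G$, and write $Q_sX$ for its cofibre. Iterating this with decreasing~$s$, we obtain a complex
\begin{multline}\label{eq:cent}
 0\to\HG^*(X)\to\HG^*(Y_rX)\to\HG^{*+1}(Y_{r-1}Q_rX)\\
 \to\HG^{*+2}(Y_{r-2}Q_{r-1}Q_rX)\to\dots\to\HG^{*+r}(Y_0Q_1\cdots Q_rX)\to0,
\end{multline}
which we call the \emph{centralizer sequence}. The term $\HG^*(X)$ has position~$-1$. Under the assumptions on spaces listed in Section~\ref{sec:spaces}, which include those of~\cite{AFP3}, our main result (Theorem~\ref{thm:main}) specializes as follows. The $c_i\in H^*(BG)$ are the Dickson classes of a faithful representation, see Section~\ref{sec:dickson}.

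\begin{theorem}\label{thm:A}
The following are equivalent for any compact Lie group~$G$ and any $0\le j\le r$.
\begin{enumerate}
\item The centralizer sequence~\eqref{eq:cent} is exact at all positions $i\le j-2$.
\item $\HG^*(X)$ is a $j$-th syzygy over~$R$.
\item The sequence $c_r,c_{r-1},\dots,c_{r-j+1}$ is regular on~$\HG^*(X)$.
\end{enumerate}
\end{theorem}

For abelian~$G$, the complex~\eqref{eq:cent} is the Atiyah--Bredon sequence
\begin{equation}\label{eq:AB}
 0\to\HG^*(X)\to\HG^*(X_0)\to\HG^{*+1}(X_1,X_0)\to\dots\to\HG^{*+r}(X_r,X_{r-1})\to0
\end{equation}
of the \emph{orbit filtration}, where $X_i$ consists of the points whose isotropy group has $p$-rank at least~$r-i$. Theorem~\ref{thm:A} therefore contains the characterization of syzygies by partial exactness in~\cite{AFP3}. Its last condition replaces the conditions on linear forms and subtori given there by a test on a single sequence.

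The sequence~\eqref{eq:AB} makes sense for any~$G$, and one would like to use it in place of~\eqref{eq:cent}. Our second result says precisely when this is possible.

\begin{theorem}\label{thm:B}
The following are equivalent for any compact Lie group~$G$.
\begin{enumerate}
\item For every~$X$ and every $0\le j\le r$, the sequence~\eqref{eq:AB} is exact at all positions $i\le j-2$ if and only if $\HG^*(X)$ is a $j$-th syzygy over~$R$.
\item For every~$X$ and~$i$, the module $\HG^*(X_i,X_{i-1})$ is zero or Cohen--Macaulay of dimension~$r-i$.
\item For every $p$-torus $E\subset G$, the order of $N_G(E)/C_G(E)$ is prime to~$p$.
\end{enumerate}
\end{theorem}

In general both directions of the equivalence in~(1) fail. For $G=U(4)$ and $p=2$ there is even a space with free equivariant cohomology for which \eqref{eq:AB} is not exact at position~$0$. The centralizer sequence, on the other hand, retains further features of the abelian theory. It leads to a Chang--Skjelbred lemma for all~$G$ (Corollary~\ref{cor:cs}), and its cohomology consists of $\Ext$ modules of equivariant homology (Theorem~\ref{thm:ext}). Started at a lower rank, it determines the depth of~$\HG^*(X)$ (Corollary~\ref{cor:depth}).

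Centralizers have long been used to study depth. Our two topological inputs are versions of Duflot's depth theorem \cite{Duflot}, \cite{BrotoHenn} and of Carlson's detection theorem \cite{Carlson}, \cite{Cameron}, \cite{Heard}. Henn~\cite{Henn} and Notbohm~\cite{Notbohm} approximate equivariant cohomology by inverse limits over centralizers, and Bourguiba--Zarati~\cite{BZ} related depth to Dickson invariants. The new step here is to iterate the restriction to centralizers on the level of spaces, with decreasing rank.

Sections~\ref{sec:alg} and~\ref{sec:towers} contain the algebra, and Section~\ref{sec:top} fixes the topological setting. We construct the centralizer sequence in Section~\ref{sec:cent} and study the orbit filtration in Section~\ref{sec:orbit}. The main results are proved in Section~\ref{sec:main}, and Section~\ref{sec:ex} gives examples.

\section{Algebraic preliminaries}\label{sec:alg}

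In this section and the next, $R$ is a polynomial ring over~$\kk$ in $r$ variables of positive degree, and $R$-modules are graded and finitely generated. The zero module has depth~$\infty$ and dimension~$-\infty$. Projective dimension does not grow under localization, so the Auslander--Buchsbaum formula gives
\begin{equation}\label{eq:local}
 \depth M_\pp\ge\depth M-\dim R/\pp
\end{equation}
for every prime ideal $\pp\lhd R$.

A module~$M$ is a \emph{$j$-th syzygy} if it fits into an exact sequence $0\to M\to F^1\to\dots\to F^j$ with free modules~$F^i$. By \cite[Prop.~16.33]{BrunsVetter}, this is equivalent to
\begin{equation}\label{eq:syz}
 \depth M_\pp\ge\min(j,\height\pp)\qquad\text{for all prime ideals $\pp\lhd R$.}
\end{equation}
For $j=1$, $2$ and~$r$ it means that $M$ is torsion-free, reflexive and free, respectively.

For an ideal~$I$ in~$R$ or in a localization of it, let $\grade(I,M)$ be the infimum of all~$q$ such that $\Ext^q(R/I,M)\ne0$. It is positive if and only if no non-zero element of~$M$ is annihilated by a power of~$I$. A short exact sequence $0\to M'\to M\to M''\to0$ gives
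\begin{align}
 \grade(I,M')&\ge\min\bigl(\grade(I,M),\grade(I,M'')+1\bigr),\label{eq:g1}\\
 \grade(I,M'')&\ge\min\bigl(\grade(I,M),\grade(I,M')-1\bigr).\label{eq:g2}
\end{align}
If $I$ is generated by $j$ homogeneous elements of positive degree, then they form an $M$-regular sequence if and only if $\grade(I,M)\ge j$. See \cite[Secs.~1.2, 1.5 \&~1.6]{BrunsHerzog} for these facts. We consider every sequence to be regular on the zero module.

\section{Towers of modules}\label{sec:towers}

\subsection{Partial exactness}

A \emph{type} is a sequence of integers $\sigma=(s_0,\dots,s_m)$ with $r\ge s_0>\dots>s_m=0$. A \emph{tower of type~$\sigma$} consists of modules $M=M^0,\dots,M^m$, $M^{m+1}=0$ and $K^0,\dots,K^m$ together with periodic exact sequences
\[
 \cdots\longrightarrow M^{i+1}\longrightarrow M^i\overset{\rho_i}\longrightarrow K^i\overset{\delta_i}\longrightarrow M^{i+1}\longrightarrow\cdots
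\]
such that, with $N^i=\ker\rho_i$,
\begin{equation}\label{eq:tower}
 \depth K^i\ge s_i\qquad\text{and}\qquad\dim N^i<s_i .
\end{equation}
The maps $\rho_{i+1}\delta_i$ turn $K^*$ into a complex. We write $\bar K^*$ for the complex augmented by~$\rho_0$, with $\bar K^{-1}=M$. Set $N^i=0$ for $i<0$ and for $i>m$.

The image of $M^{i+1}\to M^i$ is~$N^i$. The cocycles in~$K^i$ modulo~$\rho_i(M^i)$ are mapped by~$\delta_i$ isomorphically onto the kernel of $N^{i+1}\to N^i$. For $i\ge1$, the quotient of~$\rho_i(M^i)$ by the coboundaries is $M^i/(N^i+\delta_{i-1}K^{i-1})$, which is the cokernel of $N^i\to N^{i-1}$. Hence for all $i\ge-1$ we have an exact sequence
\begin{equation}\label{eq:H}
 0\to\coker(N^i\to N^{i-1})\to H^i(\bar K^*)\to\ker(N^{i+1}\to N^i)\to0 .
\end{equation}

The next result is modelled on \cite[Thm.~3.2]{AFP3}, but it does not require the~$K^i$ to be Cohen--Macaulay.

\begin{proposition}\label{prop:partial}
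The following are equivalent for a tower of type~$\sigma$ and any $0\le j\le m$.
\begin{enumerate}
\item $H^i(\bar K^*)=0$ for all $i\le j-2$.
\item $N^i=0$ for all $i<j$.
\item $\depth M_\pp\ge\#\{\,i<j\mid s_i>\dim R/\pp\,\}$ for all prime ideals $\pp\lhd R$.
\end{enumerate}
Suppose further that $a_0,\dots,a_{j-1}\in R$ are homogeneous of positive degree and that for each $i<j$ the sequence $a_i,\dots,a_{j-1}$ is regular on~$K^i$, while $a_0,\dots,a_i$ act nilpotently on~$N^i$. Then these conditions are also equivalent to the following one.
\begin{enumerate}
\item[(4)] The sequence $a_0,\dots,a_{j-1}$ is regular on~$M$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $N^l=0$ for all $l\le i$, then $H^i(\bar K^*)=N^{i+1}$ by~\eqref{eq:H}. This gives $(1)\Leftrightarrow(2)$ by induction.

Whenever $N^i=0$, the sequence $0\to M^i\to K^i\to M^{i+1}\to0$ is exact. Let $I$ be an ideal and $l\ge0$ an integer such that $\grade(I,K^i)\ge l-i$ for all $i<l$. We make two observations, which hold equally after localization.
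\begin{itemize}
\item[(a)] If $N^i=0$ for $i<l$, then $\grade(I,M)\ge l$. Indeed, \eqref{eq:g1} gives $\grade(I,M^i)\ge l-i$ by downward induction, starting at $i=l$.
\item[(b)] Assume that $l\ge1$, that $N^i=0$ for $i<l-1$ and that $\grade(I,M)\ge l$. Then \eqref{eq:g2} gives $\grade(I,M^{l-1})\ge1$. So if a power of~$I$ annihilates~$N^{l-1}$, then $N^{l-1}=0$.
\end{itemize}

Given~$\pp$, let $l$ be the number appearing in~(3). For $i<l$ we have $\depth K^i_\pp\ge s_i-\dim R/\pp\ge l-i$ by~\eqref{eq:local}. Hence (a), applied to the maximal ideal of~$R_\pp$, proves $(2)\Rightarrow(3)$.

Assume~(3) with $j\ge1$. By induction on~$j$ we have $N^i=0$ for $i<j-1$. If $N^{j-1}\ne0$, let $\pp$ be minimal in its support. Then $\dim R/\pp<s_{j-1}$, so that $l=j$, and a power of~$\pp$ annihilates $N^{j-1}_\pp\ne0$. This contradicts~(b).

For $I=(a_0,\dots,a_{j-1})$ and $l=j$, observation~(a) gives $(2)\Rightarrow(4)$. Observation~(b) and induction on~$j$ give the converse.
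\end{proof}

\subsection{The cohomology of the complex}

\begin{proposition}\label{prop:ext}
Let $C=C^0\supset\dots\supset C^{r+1}=0$ be a filtered dg $R$-module, not necessarily finitely generated. Assume that the modules $M^i=H^{*+i}(C^i)$ and $K^i=H^{*+i}(C^i/C^{i+1})$ form a tower of type $(r,r-1,\dots,0)$, and set $L=H^*(\RHom_R(C,R))$. From the second page on, the spectral sequence of the filtration is isomorphic to the universal coefficient spectral sequence
\[
 E_2^i=\Ext_R^i(L,R)\Rightarrow H^*(C).
\]
Up to isomorphism, $L$ depends only on the complex~$K^*$.
\end{proposition}

\begin{proof}
Let $f\colon F^*\to K^*$ be a minimal free resolution of the complex~$K^*$. We write $d_1$ for both differentials. Since $K^i$ has projective dimension at most~$i$, the complex $K^*\otimes^{\mathrm L}_R\kk$ has no cohomology at negative positions. Therefore $F^i=0$ unless $0\le i\le r$.

By \eqref{eq:H} and~\eqref{eq:tower} we have $\dim H^i(F^*)\le r-i$, so that $\Ext^q_R(H^i(F^*),R)=0$ for $q<i$. These modules form the second page of a spectral sequence converging to the cohomology of the dual complex $(F^*)^\vee=\Hom_R(F^*,R)$, where they contribute to position~$q-i$. Hence $(F^*)^\vee$ is a free resolution of $L'=\coker\bigl((F^1)^\vee\to(F^0)^\vee\bigr)$.

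We now use a perturbation argument of the kind familiar from~\cite{GM}. Let $F=\bigoplus_iF^i$, with $F^i$ shifted up by~$i$ and filtered by the submodules~$F^{\ge i}$. We construct a differential~$d$ on~$F$ such that $d-d_1$ raises the filtration by at least~$2$, together with a filtered chain map $\varphi\colon F\to C$ inducing~$f$ on the first page. Assume that both are defined on~$F^{>i}$, and let $e$ be a basis element of~$F^i$. We need a cocycle $y\in F^{>i}$ with component~$d_1e$ in~$F^{i+1}$ and a representative $x\in C^i$ of~$f(e)$ such that $dx=\varphi(y)$. Then we can set $de=y$ and $\varphi(e)=x$.

Start with $y=d_1e$. Because $f$ is a chain map, we can choose~$x$ such that
\begin{equation}\label{eq:step}
 dy\in F^{>l}\qquad\text{and}\qquad w=dx-\varphi(y)\in C^l
\end{equation}
hold for $l=i+2$. Suppose that they hold for some $l\ge i+2$, and let $z$ be the component of~$dy$ in~$F^{l+1}$. Then $d_1z=0$. From $dw=-\varphi(dy)$ we see that $w$ defines a class in~$K^l$ with $d_1[w]=-f(z)$. As $f$ is a quasi-isomorphism, there are $u\in F^l$ and $[v]\in K^{l-1}$ such that $z=-d_1u$ and $[w]=f(u)+d_1[v]$. We may choose the representative $v\in C^{l-1}$ so that $w-\varphi(u)-dv\in C^{l+1}$. Replacing $y$ by~$y+u$ and $x$ by~$x-v$ achieves~\eqref{eq:step} for~$l+1$ and leaves the leading terms of $x$ and~$y$ unchanged. For $l>r$ we are done.

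The map~$\varphi$ is an isomorphism from the second page on, hence a quasi-isomorphism. So $F$ is a semi-free model of~$C$, and $L=H^*(F^\vee)$. The spectral sequence of~$F^\vee$ has the first page~$(F^*)^\vee$. It therefore collapses and gives $L=L'$. Thus $F^\vee$ is a filtered free model of $\RHom_R(C,R)$ whose first page resolves~$L$. By definition, the spectral sequence of its dual~$F$ is the universal coefficient spectral sequence.
\end{proof}

\section{Topological preliminaries}\label{sec:top}

\subsection{Standing assumptions}\label{sec:spaces}

From now on $G$, $r$ and~$R$ are as in the introduction. By a theorem of Quillen~\cite{Quillen}, $R$ has $r$ generators. Depth and dimension of a finitely generated $H^*(BG)$-module do not depend on the choice of~$R$. Subgroups are closed, and we use Alexander--Spanier cohomology with coefficients in~$\kk$.

A \emph{$G$-pair} $(X,A)$ consists of a locally compact, second-countable Hausdorff $G$-space~$X$ of finite covering dimension and a closed $G$-stable subspace~$A$. It is \emph{of finite type} if $H^*(X,A)$ is finite-dimensional. In this case $\HG^*(X,A)$ is finitely generated over~$R$, compare \cite[Sec.~2]{Quillen}. Moreover, $H^*(X^E,A^E)$ is then finite-dimensional for every $p$-torus $E\subset G$ by Smith theory \cite[Sec.~III.7]{Bredon}.

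Theorems~\ref{thm:A} and~\ref{thm:B} hold for all pairs of finite type, and we prove them in this form. This covers compact supports, by passing to the one-point compactification. It also covers coefficients twisted by an equivariant double cover, by passing to its mapping cylinder relative to the total space.

For a proper $G$-map $f\colon Y\to X$ there is the Leray spectral sequence
\begin{equation}\label{eq:leray}
 H^*(X/G,A/G;\mathcal H^*)\Rightarrow\HG^*(Y,f^{-1}(A)),
\end{equation}
where the sheaf~$\mathcal H^*$ has the stalk $\HG^*(f^{-1}(O))$ at the orbit~$O$. It has only finitely many non-zero columns. See \cite[Secs.~1~\&~3]{Quillen}.

We also recall that for subgroups $H$ and~$E$ of a compact Lie group~$G$, the fixed point set $(G/H)^E$ consists of finitely many $C_G(E)$-orbits. Indeed, it is compact, and a comparison of tangent spaces shows that the orbits are open in it.

\subsection{Dickson classes}\label{sec:dickson}

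Fix an embedding $G\subset U=U(n)$. Let $T\subset U$ be the diagonal torus and $S\subset T$ its maximal $p$-torus. We identify $H^2(BT;\FF_p)$ with the dual of~$S$. Every $p$-torus in~$U$ is conjugate to a subgroup of~$S$. Together with the preceding paragraph, this shows that $G$ has only finitely many conjugacy classes of $p$-tori.

The Dickson invariants $c_0=1,c_1,\dots,c_n$ are defined by
\begin{equation}\label{eq:dickson}
 \prod_{v\in H^2(BT;\FF_p)}(x-v)=\sum_{i=0}^nc_i\,x^{p^{n-i}}.
\end{equation}
Being symmetric, they lie in~$H^*(BU)$, and we use the same names for their restrictions to subgroups of~$U$. For $E\subset S$, let $e_E\in H^*(BT)$ be the product of all $v\in H^2(BT;\FF_p)$ that do not vanish on~$E$.

\begin{lemma}\label{lem:dickson}
Let $0\le s\le n$.
\begin{enumerate}
\item[(i)] For any $p$-torus $E\subset U$ of rank~$s$, the classes $c_i$ with $i>s$ vanish in~$H^*(BE)$, and $H^*(BE)$ is finitely generated and free over $\kk[c_1,\dots,c_s]$.
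\item[(ii)] For $i\ge s$, a power of~$c_i$ lies in the ideal of~$H^*(BT)$ generated by the~$e_E$ for the subgroups $E\subset S$ of rank~$s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $E\subset S$. The image of~$H^*(BT)$ in~$H^*(BE)$ is the symmetric algebra on the dual of~$E$, and $H^*(BE)$ is finite and free over it. The polynomial~\eqref{eq:dickson} restricts to the $p^{n-s}$-th power of the analogous polynomial for~$E$. Hence $c_i$ vanishes for $i>s$, and every linear form on~$E$ is integral over $\kk[c_1,\dots,c_s]$. So $c_1,\dots,c_s$ form a system of parameters for the symmetric algebra, which is therefore free over them.

(ii) Let $\pp$ be a prime ideal containing these~$e_E$, and let $E'\subset S$ be the common kernel of all elements of $\pp\cap H^2(BT;\FF_p)$. If $E'$ had a subgroup~$E$ of rank~$s$, then no factor of~$e_E$ would lie in~$\pp$. Hence $E'$ has rank less than~$s$. By~(i), $c_i$ lies in the kernel of $H^*(BT)\to H^*(BE')$, which is contained in~$\pp$.
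\end{proof}

\section{The centralizer sequence}\label{sec:cent}

\subsection{Construction}

Let $\EE_s$ be a set of representatives for the conjugacy classes of $p$-tori of rank~$s$ in~$G$. The map
\[
 \pi\colon Y_sX=\coprod_{E\in\EE_s}G\times_{C_G(E)}X^E\to X,\qquad[g,x]\mapsto gx,
\]
is proper and, up to isomorphism, independent of the representatives. For a $G$-pair $\XX=(X,A)$ we set
\[
 Y_s\XX=(Y_sX,Y_sA),\qquad Q_s\XX=\bigl(\Cyl(\pi),\,Y_sX\cup\Cyl(\pi|_{Y_sA})\bigr),
\]
where $\Cyl$ denotes the mapping cylinder. These are again $G$-pairs, and they are of finite type if $\XX$ is. We have
\[
 \HG^*(Y_s\XX)=\bigoplus_{E\in\EE_s}H^*_{C_G(E)}(X^E,A^E),
\]
and by excision there is a long exact sequence
\begin{equation}\label{eq:les}
 \cdots\to\HG^*(Q_s\XX)\to\HG^*(\XX)\overset{\pi^*}\longrightarrow\HG^*(Y_s\XX)\to\HG^{*+1}(Q_s\XX)\to\cdots.
\end{equation}

Given a type $\sigma=(s_0,\dots,s_m)$, define
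\begin{equation}\label{eq:def}
 \XX^0=\XX,\quad\XX^{i+1}=Q_{s_i}\XX^i,\quad M^i=\HG^{*+i}(\XX^i),\quad K^i=\HG^{*+i}(Y_{s_i}\XX^i).
\end{equation}
Since $Y_0\XX^m=\XX^m$, we have $M^{m+1}=0$. The augmented complex~$\bar K^*$ resulting from the sequences~\eqref{eq:les} is the \emph{centralizer sequence of type~$\sigma$}. If no type is mentioned, we mean $(r,r-1,\dots,0)$, which gives~\eqref{eq:cent}.

\subsection{Depth and detection}

The next two results do not assume finite type. The first is Duflot's theorem~\cite{Duflot}, and we follow the proof of Broto--Henn~\cite{BrotoHenn}.

\begin{proposition}\label{prop:duflot}
Let $H\subset U$ be a subgroup and $(X,A)$ an $H$-pair. If a central $p$-torus $E\subset H$ of rank~$s$ acts trivially on~$X$, then $M=H_H^*(X,A)$ is free over $\kk[c_1,\dots,c_s]$.
\end{proposition}

\begin{proof}
The multiplication $\mu\colon E\times H\to H$ induces a map $M\to H^*(BE)\otimes M$, and restriction to $1\times H$ is a left inverse. Both maps are linear over~$H^*(BH)$ if this ring acts on the tensor product through~$\mu^*$. Filter the tensor product by the submodules $H^*(BE)\otimes M^{\ge q}$. On each subquotient $c_i$ acts as $c_i|_E\otimes1$. By Lemma~\ref{lem:dickson}\,(i), the subquotients are free over $\kk[c_1,\dots,c_s]$. The filtration is finite in each degree, so $H^*(BE)\otimes M$ is free. Its graded direct summand~$M$ is bounded below and therefore free, too.
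\end{proof}

The second refines Carlson's detection theorem~\cite{Carlson}; compare also \cite{Henn}, \cite{Cameron} and~\cite{Heard}. The passage to~$T$ in the proof goes back to Quillen~\cite{Quillen}.

\begin{proposition}\label{prop:detect}
Let $\XX=(X,A)$ be a $G$-pair. For any $s\le i\le n$, the kernel of $\pi^*\colon\HG^*(\XX)\to\HG^*(Y_s\XX)$ is annihilated by a power of~$c_i$.
\end{proposition}

\begin{proof}
Let $(Z,W)=U\times_G(X,A)$. By the Leray--Hirsch theorem, the $H^*(BU)$-linear map $\HG^*(X,A)=H_U^*(Z,W)\to H_T^*(Z,W)$ is injective. Let $\alpha\in H_T^*(Z,W)$ be the image of an element of~$\ker\pi^*$, and let $E'\subset S$ have rank~$s$.

We claim that $\alpha$ restricts to zero on $(Z^{E'},W^{E'})$. It suffices to show that $U\times_GY_sX\to Z$ has a $T$-equivariant section over~$Z^{E'}$. Now $Z^{E'}$ lies over $(U/G)^{E'}$, which is a finite disjoint union of $C_U(E')$-orbits. Each orbit contains a coset~$uG$ such that $E=u^{-1}E'u$ belongs to~$\EE_s$. The part of~$Z^{E'}$ over this orbit is
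\[
 C_U(E')\,u\times_{C_G(E)}X^E ,
\]
because $u^{-1}C_U(E')u\cap G=C_G(E)$. This is a subspace of $U\times_{C_G(E)}X^E\subset U\times_GY_sX$, and it is $T$-stable since $T\subset C_U(E')$. The claim follows.

Thus $\alpha$ comes from $H_T^*(Z,Z^{E'}\cup W)$. For $z\notin Z^{E'}$ there is a character of~$T$ that is trivial on~$T_z$, but not on~$E'$. So $e_{E'}$ vanishes in~$H^*(BT_z)$. By~\eqref{eq:leray}, a power of~$e_{E'}$ annihilates $H_T^*(Z,Z^{E'}\cup W)$, hence~$\alpha$. We conclude with Lemma~\ref{lem:dickson}\,(ii).
\end{proof}

The ring $H^*(BG)$ is finite over~$H^*(BU)$, hence over $\kk[c_1,\dots,c_n]$. Taking $s=r+1$ above, we see that $c_{r+1},\dots,c_n$ are nilpotent in~$H^*(BG)$. Therefore $\kk[c_1,\dots,c_r]$ is a possible choice for~$R$. A finitely generated module on which $c_s,\dots,c_r$ act nilpotently has dimension less than~$s$. The two propositions thus give the following.

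\begin{corollary}\label{cor:tower}
If $\XX$ is of finite type, then the modules~\eqref{eq:def} form a tower of type~$\sigma$. Moreover, $K^i$ is free over $\kk[c_1,\dots,c_{s_i}]$, and $c_l$ acts nilpotently on~$N^i$ for $l\ge s_i$.
\end{corollary}

\subsection{Abelian groups}

The orbit filtration of a pair~$(X,A)$ is given by $X_{-1}=A$ and $X_i=A\cup\pi(Y_{r-i}X)$ for $0\le i\le r$. These sets are closed. For tori and $p$-tori and empty~$A$, this is the filtration used in~\cite{AFP3}.

\begin{proposition}\label{prop:abelian}
For abelian~$G$, the centralizer sequence is isomorphic to the Atiyah--Bredon sequence.
\end{proposition}

\begin{proof}
Call a map of $G$-pairs an equivalence if it induces an isomorphism on the cohomology of the $E$-fixed pairs for every $p$-torus $E\subset G$. It is then an isomorphism in equivariant cohomology. Since $Y_sX=\coprod_EX^E$, the functor~$Y_s$ preserves equivalences.

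We construct equivalences $\XX^i\to(X,X_{i-1})$, starting with the identity. Let $s=r-i$. The isotropy group of a point in $X_i\setminus X_{i-1}$ contains exactly one $p$-torus of rank~$s$. Hence $Y_s(X,X_{i-1})\to(X_i,X_{i-1})$ is a proper relative homeomorphism and therefore an equivalence. So is its composition with $Y_s\XX^i\to Y_s(X,X_{i-1})$. Collapsing the cylinder gives a map $Q_s\XX^i\to(X,X_i)$, which is an equivalence by the five lemma. These maps identify~\eqref{eq:les} with the sequence of the triple $(X,X_i,X_{i-1})$.
\end{proof}

\section{The Cohen--Macaulay property}\label{sec:orbit}

We now consider the condition
\begin{equation}\label{eq:star}
 \text{$N_G(E)/C_G(E)$ has order prime to~$p$ for every $p$-torus $E\subset G$,}\tag{$*$}
\end{equation}
which is inherited by subgroups. A compact Lie group is \emph{$p$-toral} if its identity component is a torus and its group of components a $p$-group. There is a maximal $p$-toral subgroup of~$G$, and every $p$-toral subgroup is conjugate to a subgroup of it \cite[Appendix]{JMO}.

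\begin{lemma}\label{lem:sylow}
Let $P\subset G$ be a maximal $p$-toral subgroup and $E$ a maximal $p$-torus of~$P$. If \eqref{eq:star} holds, then $E$ is central in~$P$ and contains all its elements of order~$p$. If \eqref{eq:star} fails, then some element of $p$-power order normalizes~$E$ without centralizing it.
\end{lemma}

\begin{proof}
Torsion elements are dense in compact abelian Lie groups. For any $p$-torus $E'\subset G$, an element of order~$p$ in $N_G(E')/C_G(E')$ can therefore be lifted to an element of $p$-power order.

Assume that all elements of $p$-power order in~$N_G(E)$ centralize~$E$, as is the case under~\eqref{eq:star}. Let $P_0$ be the identity component of~$P$. For $t\in N_P(E)\cap P_0$ and $e\in E$, the commutator $[t,e]$ lies in $E\cap P_0$, so that $[t^p,e]=[t,e]^p=1$. Hence $N_P(E)/C_P(E)$ is a $p$-group and therefore trivial. By maximality, $E$ is the set of solutions of $x^p=1$ in $J=N_P(E)=C_P(E)$. It follows that $N_P(J)=J$.

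This forces $J=P$. If $P_0\subset J$, this is a standard fact about the finite $p$-group~$P/P_0$. Otherwise the $p$-group $J/(J\cap P_0)$ would fix an element of order~$p$ in the non-trivial torus $P_0/(J\cap P_0)$, and a lift of it would normalize~$J$ without lying in~$J$.

So $E$ is central in~$P$ and contains all its elements of order~$p$. Consequently, the elements of order~$p$ are central in every finite $p$-subgroup of~$G$. By the first paragraph, this implies~\eqref{eq:star}. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:fusion}
Assume~\eqref{eq:star}, and let $H\subset G$ be a subgroup. All maximal $p$-tori of~$H$ are conjugate in~$H$. For any such~$E$, the restriction $H^*(BH)\to H^*(BN_H(E))$ is an isomorphism.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:sylow}, applied to~$H$. By a theorem of Mislin~\cite{Mislin}, the second holds if $N=N_H(E)$ controls the fusion of finite $p$-subgroups. This means that every finite $p$-subgroup $\Gamma\subset H$ is conjugate to a subgroup of~$N$, and that $g\in N\,C_H(\Gamma)$ whenever $g\in H$ and both $\Gamma$ and~$g\Gamma g^{-1}$ lie in~$N$.

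The first condition holds because $N$ contains a maximal $p$-toral subgroup of~$H$. In the situation of the second, both groups centralize~$E$ by~\eqref{eq:star}. So $E$ and~$g^{-1}Eg$ are maximal $p$-tori of~$C_H(\Gamma)$. Hence $g^{-1}Eg=cEc^{-1}$ for some $c\in C_H(\Gamma)$, and $gc\in N$.
\end{proof}

\begin{proposition}\label{prop:CM}
Assume~\eqref{eq:star}, and let $(X,A)$ be of finite type. Then $\HG^*(X_i,X_{i-1})$ is finitely generated and free over $\kk[c_1,\dots,c_{r-i}]$, and $c_l$ acts nilpotently on $\HG^*(X,X_i)$ for $l\ge r-i$. In particular, the modules $\HG^{*+i}(X,X_{i-1})$ and $\HG^{*+i}(X_i,X_{i-1})$ form a tower of type $(r,\dots,0)$.
\end{proposition}

\begin{proof}
Let $s=r-i$. The pair $Y_s(X,X_i)$ has no cohomology, so the nilpotence follows from Proposition~\ref{prop:detect}. In the same way, $c_l$ acts nilpotently on $\HG^*(X_i,X_{i-1})$ for $l>s$.

Consider the proper map $\coprod_{E\in\EE_s}G\times_{N_G(E)}X^E\to X_i$. Its fibre over a point $x\notin X_{i-1}$ is the set of maximal $p$-tori of~$G_x$. By Lemma~\ref{lem:fusion}, the preimage of the orbit~$Gx$ is a single orbit with the same equivariant cohomology. Comparing the spectral sequences~\eqref{eq:leray}, we get
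\begin{equation}\label{eq:stratum}
 \HG^*(X_i,X_{i-1})=\bigoplus_{E\in\EE_s}H^*_{N_G(E)}(X^E,X^E\cap X_{i-1}).
\end{equation}
By~\eqref{eq:star} and transfer, each summand is a direct summand of the $C_G(E)$-equivariant cohomology of the same pair. It is free over $\kk[c_1,\dots,c_s]$ by Proposition~\ref{prop:duflot}.

It remains to show that $\HG^*(X_i,A)$ is finitely generated over~$R$. We use downward induction on the rank~$s$, simultaneously for all subgroups of~$G$ and all pairs of finite type. If $x\in X^E$ and $G_x$ has $p$-rank greater than~$s$, then by Lemma~\ref{lem:fusion} $E$ lies in a larger $p$-torus of~$G_x$, and the latter is contained in~$N_G(E)$. So $X^E\cap X_{i-1}$ is the term for the rank~$s+1$ in the orbit filtration of the $N_G(E)$-pair $(X^E,A^E)$. By induction, the modules in~\eqref{eq:stratum} and $\HG^*(X_{i-1},A)$ are finitely generated, hence so is $\HG^*(X_i,A)$.
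\end{proof}

\section{Main results}\label{sec:main}

Throughout this section, $\XX=(X,A)$ is a $G$-pair of finite type.

\subsection{Partial exactness of the centralizer sequence}

\begin{theorem}\label{thm:main}
The following are equivalent for any type $\sigma=(s_0,\dots,s_m)$ and any $0\le j\le m$.
\begin{enumerate}
\item The centralizer sequence of type~$\sigma$ is exact at all positions $i\le j-2$.
\item The map $\HG^*(\XX^i)\to\HG^*(Y_{s_i}\XX^i)$ is injective for all $i<j$.
\item $\depth\HG^*(\XX)_\pp\ge\#\{\,i<j\mid s_i>\dim R/\pp\,\}$ for all prime ideals $\pp\lhd R$.
\item The sequence $c_{s_0},\dots,c_{s_{j-1}}$ is regular on~$\HG^*(\XX)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first three conditions are equivalent by Corollary~\ref{cor:tower} and Proposition~\ref{prop:partial}. Since (1) does not involve~$R$, we may take $R=\kk[c_1,\dots,c_r]$ when comparing it with~(4). By Corollary~\ref{cor:tower}, the elements $a_i=c_{s_i}$ satisfy the additional hypothesis of Proposition~\ref{prop:partial}.
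\end{proof}

For $\sigma=(r,\dots,0)$, the number in~(3) equals $\min(j,\height\pp)$. In view of~\eqref{eq:syz}, this proves Theorem~\ref{thm:A}.

The case $j=2$ can be stated without mapping cylinders. It extends the Chang--Skjelbred lemma~\cite{ChangSkjelbred} and \cite[Thm.~1.1]{AFP3} to all compact Lie groups; compare the inverse limits in~\cite{Henn}.

\begin{corollary}\label{cor:cs}
Let $r\ge2$. The $R$-module $\HG^*(X,A)$ is reflexive if and only if restriction maps it isomorphically onto the module of all families of classes
\[
 \alpha_E\in H^*_{C_G(E)}(X^E,A^E),
\]
indexed by all $p$-tori $E\subset G$ of rank~$r$, with the following two properties. The family is compatible with conjugation, and for each $p$-torus $E'\subset G$ of rank~$r-1$ some class in $H^*_{C_G(E')}(X^{E'},A^{E'})$ restricts to~$\alpha_E$ for all $E\supset E'$.
\end{corollary}

\begin{proof}
We have to identify the kernel of $K^0\to K^1$ with this module. By the $E'$-fixed version of~\eqref{eq:les}, an element $\alpha=(\alpha_E)_{E\in\EE_r}$ of~$K^0$ lies in the kernel if and only if for each~$E'$ of rank~$r-1$ its restriction to $(Y_r\XX)^{E'}$ comes from $H^*_{C_G(E')}(X^{E'},A^{E'})$.

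A coset $gC_G(E)$ is fixed by~$E'$ if and only if $E'$ centralizes ${}^gE=gEg^{-1}$. By maximality, this means $E'\subset{}^gE$. So $(Y_rX)^{E'}$ is a finite disjoint union of spaces $C_G(E')\times_{C_G({}^gE)}X^{{}^gE}$, on which $\alpha$ restricts to the conjugates~$g\cdot\alpha_E$. The condition is therefore that one class restricts to~$g\cdot\alpha_E$ whenever $E'\subset{}^gE$. For $E'\subset E$ and $g\in N_G(E)$ it implies $g\cdot\alpha_E=\alpha_E$. Hence $\alpha$ extends uniquely to a family that is compatible with conjugation, and the claim follows.
\end{proof}

For $\sigma=(d,\dots,0)$ and $j=d$, condition~(3) is equivalent to $\depth\HG^*(\XX)\ge d$ by~\eqref{eq:local}.

\begin{corollary}\label{cor:depth}
Let $1\le d\le r$. Then $\depth\HG^*(\XX)\ge d$ if and only if for each $1\le s\le d$ the equivariant cohomology of $Q_{s+1}\cdots Q_d\XX$ is detected on the fixed points and centralizers of the $p$-tori of rank~$s$.
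\end{corollary}

In this case the equivalence of the depth condition with~(4) is an instance of the Bourguiba--Zarati theorem~\cite{BZ}. The condition for $s=d$ is the conclusion of Carlson's detection theorem, and Carlson~\cite{Carlson} asked whether it suffices if $G$ is finite and $X$ a point. According to the preprint~\cite{Dai}, a group of order~$128$ shows that it does not. Corollary~\ref{cor:depth} supplies the missing conditions.

\subsection{Partial exactness of the Atiyah--Bredon sequence}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Condition~(3) is~\eqref{eq:star}. It implies~(2) by Proposition~\ref{prop:CM}, and it implies~(1) by the same result together with Proposition~\ref{prop:partial} and~\eqref{eq:syz}.

Assume that \eqref{eq:star} fails. We construct a finite $G$-CW complex $X=X_0$ whose equivariant cohomology has $R$-torsion. Then \eqref{eq:AB} is exact everywhere, so that (1) fails for $j=1$, and (2) fails for $i=0$.

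Let $E\subset G$ be a $p$-torus of rank~$r$. By Lemma~\ref{lem:sylow}, some element~$g$ of $p$-power order normalizes~$E$ without centralizing it. Then $H=E\langle g\rangle$ is a finite $p$-group of $p$-rank~$r$. It is enough to find a finite $H$-complex~$X'$ all of whose isotropy groups have $p$-rank~$r$, together with a non-zero class $u\in H_H^*(X')$ that vanishes on~$Y_rX'$. For then a power of~$c_r$ annihilates~$u$ by Proposition~\ref{prop:detect}, and we can take $X=G\times_HX'$.

If $E$ is the only $p$-torus of rank~$r$ in~$H$, let $X'$ be a point. For $u\in H^1(BH)$ we take a non-trivial homomorphism $H\to H/C_H(E)\to\FF_p$.

Otherwise let $E'\subset H$ be another one. It is not conjugate to the normal subgroup~$E$. Let $X'$ be the unreduced suspension of $H/E\sqcup H/E'$. The orbit space~$X'/H$ is a circle with two edges, and we let $u$ be the pull-back of a generator of its first cohomology. It is non-zero in~$H^1(X')$ because a cycle in~$X'$ maps homeomorphically onto the circle. No $p$-torus of rank~$r$ has fixed points in both $H/E$ and~$H/E'$. Its fixed point set in~$X'$ therefore maps into an arc of the circle, so that $u$ vanishes on~$Y_rX'$.
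\end{proof}

\subsection{Equivariant homology and Poincar\'e duality}

As in~\cite{AFP1}, we define equivariant homology by dualizing a dg $R$-module of equivariant cochains. We obtain such a module by a variant of an idea of Munkholm~\cite{Munkholm}.

An open cover of~$BG$ determines the simplicial set~$V$ of all tuples of points lying in some member of the cover. The Alexander--Spanier cochains of~$BG$ are the direct limit of the cochains on these~$V$. Choose~$V$ such that the generators of~$R$ are represented by normalized cocycles $z_1,\dots,z_r$ on it. Using normalized (co)chains, set
\[
 \mathcal A=C^*(V^r),\qquad\mathcal A'=\Hom_\kk\bigl(C_*(V)^{\otimes r},\kk\bigr).
\]
The transpose of the shuffle map is a quasi-isomorphism of dg algebras $\mathcal A\to\mathcal A'$ \cite[Sec.~17]{EM}. Placing $z_i$ in the $i$-th factor defines a map of dg algebras $R\to\mathcal A'$.

Via the diagonal of~$V$, the cochains of the Borel construction of~$\XX$ form a dg $\mathcal A$-module. Let $C_G^*(\XX)$ be its derived tensor product with~$\mathcal A'$ over~$\mathcal A$, given by the bar construction. This is a dg $R$-module whose cohomology is the $R$-module~$\HG^*(\XX)$. It is natural in~$\XX$, and triples give short exact sequences. We set
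\[
 H^G_*(\XX)=H^*\bigl(\RHom_R(C_G^*(\XX),R)\bigr).
\]
The following is the counterpart of \cite[Thm.~8.9]{AFP3}.

\begin{theorem}\label{thm:ext}
Let $K^*$ be the centralizer sequence of~$\XX$ without its leftmost term. Then
\[
 H^i(K^*)\cong\Ext_R^i\bigl(H^G_*(\XX),R\bigr)\qquad\text{for all $i\ge0$.}
\]
More precisely, the spectral sequence of the tower~\eqref{eq:def} is isomorphic to the universal coefficient spectral sequence from the second page on. Up to isomorphism, $H^G_*(\XX)$ does not depend on~$V$ or the~$z_i$.
\end{theorem}

\begin{proof}
The inclusions $\XX^i\to\XX^{i+1}$ give maps $C_G^*(\XX^{r+1})\to\dots\to C_G^*(\XX^0)$. Use mapping cylinders to replace them by injections, and divide by the first term, which is acyclic. We get a filtered dg module quasi-isomorphic to~$C_G^*(\XX)$ whose long exact sequences are those in~\eqref{eq:les}. Now apply Corollary~\ref{cor:tower} and Proposition~\ref{prop:ext}.
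\end{proof}

For closed manifolds, the bound on the syzygy order in \cite[Prop.~8.13]{AFP3} extends as well.

\begin{corollary}
Let $X$ be a closed smooth $G$-manifold. If $p$ is odd, assume that $G$ preserves an orientation of~$X$ and one of its Lie algebra. If $\HG^*(X)$ is a syzygy of order at least~$r/2$, then it is free over~$R$.
\end{corollary}

\begin{proof}
Let $\HG^*(X)$ be a $j$-th syzygy, where $r/2\le j\le r$. The closed $T$-manifold $Z=U\times_GX$ is $\kk$-orientable. As a module over~$H^*(BU)$, its equivariant cohomology $M=H_T^*(Z)$ is a finite sum of shifted copies of~$\HG^*(X)$. We have $Z_i=\varnothing$ for $i<n-r$. By Proposition~\ref{prop:CM} for~$T$, the remaining terms of the orbit filtration give a tower of type $(r,\dots,0)$ over~$H^*(BT)$. Theorem~\ref{thm:A} shows that $c_r,\dots,c_{r-j+1}$ is regular on~$M$. Hence $N^i=0$ for $i<j$ by Proposition~\ref{prop:partial}.

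By \cite[Thm.~8.9]{AFP3} and equivariant Poincar\'e duality \cite[Prop.~3.2]{AFP2}, the module $H^i(K^*)$ is a shift of $\Ext_{H^*(BT)}^{n-r+i}(M,H^*(BT))$. Since $\depth M\ge j$, it vanishes for $i>r-j$, in particular for $i>j$. By~\eqref{eq:H}, the maps $N^i\to N^{i-1}$ are surjective for $i>j$. As $N^r=0$, all~$N^i$ vanish. Therefore $c_r,\dots,c_1$ is regular on~$M$, hence on~$\HG^*(X)$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Groups for which the orbit filtration suffices}

By Lemma~\ref{lem:sylow}, condition~\eqref{eq:star} says that the elements of order~$p$ are central in a maximal $p$-toral subgroup. It holds for connected groups whose Weyl group has order prime to~$p$ and for finite groups with abelian Sylow $p$-subgroups. For $p=2$ it also holds for~$SU(2)^m$ and for finite groups with generalized quaternion Sylow subgroups. The group~$U(n)$ satisfies it if and only if $p>n$. So the theorem of~\cite{Franz} does not carry over to~$U(n)$ in characteristic $p\le n$, although $H^*(BU(n))$ is a polynomial ring.

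\subsection{A free example with inexact Atiyah--Bredon sequence}

The spaces in the proof of Theorem~\ref{thm:B} have an exact Atiyah--Bredon sequence, but their equivariant cohomology has torsion. Here is an example of the opposite kind, for $\kk=\FF_2$ and $G=U(4)$, so that $r=4$.

The group $\Gamma=GL_2(\FF_3)$ embeds in~$U(2)$. It has a normal quaternion subgroup~$\Gamma_0$ with quotient~$\Sigma_3$. A Sylow $2$-subgroup $P\supset\Gamma_0$ is semidihedral of order~$16$ and has $2$-rank~$2$. Let $B$ be the unreduced suspension of the three-element set~$\Gamma/P$, based at a cone point. Since $H^1(B\Gamma)$ has dimension~$1$ and $H^1(BP)$ has dimension~$2$, we get $\tilde H_\Gamma^*(B)=H^*(B\Gamma,BP)\ne0$. Moreover, $H_1(B)$ is the two-dimensional simple projective module over~$\FF_2[\Sigma_3]$.

Let $W=\Sigma_3\times\Sigma_3$, and consider the simply connected $W$-complex
\[
 Y=(B\wedge B)\vee\Sigma(B\wedge B).
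\]
Its reduced homology consists of the cyclic projective $\FF_2[W]$-module $L=H_1(B)\otimes H_1(B)$ in degrees $2$ and~$3$. Attach a free orbit of $3$-cells along a generator of~$H_2(Y)$. The resulting complex~$Y'$ has $H_2(Y')=0$ and
\[
 H_3(Y')\cong L\oplus\ker\bigl(\FF_2[W]\to L\bigr)\cong\FF_2[W].
\]
Since $Y'$ is simply connected and $H_2(Y';\Z)$ has odd order, the Hurewicz map $\pi_3(Y')\to H_3(Y';\FF_2)$ is surjective. Attaching a free orbit of $4$-cells along a generator, we obtain an $\FF_2$-acyclic complex~$Y''$.

Let $H=\Gamma\times\Gamma\subset G$ act through~$W$, and set $X=G_+\wedge_HY''$. The points coming from~$Y$ have isotropy groups of $2$-rank~$4$. All other isotropy groups are conjugate to $\Gamma_0\times\Gamma_0$, which has $2$-rank~$2$. Hence $X_0=X_1=G_+\wedge_HY$, and
\[
 \HG^*(X)=H^*(BG),\qquad\HG^*(X_0)=H^*(BG)\oplus\tilde H_H^*(Y),\qquad\HG^*(X_1,X_0)=0.
\]
By the K\"unneth theorem, $\tilde H_H^*(Y)$ contains $\tilde H_\Gamma^*(B)\otimes\tilde H_\Gamma^*(B)\ne0$. So $\HG^*(X)$ is free of rank one, but \eqref{eq:AB} is not exact at position~$0$.

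\end{document}
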